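# Fisher zeros, Potts zeros, and the unit-circle threshold of the $Q$-state Potts model on self-dual lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an $M\times N$ square lattice with self-dual boundary conditions, all Fisher zeros of the Potts model lie on the unit circle once $Q$ exceeds a threshold $\tilde Q_c$. From $L\times L$ lattices with $L\le8$, Kim and Creswick inferred that $\tilde Q_c$ diverges with $L$ and equals the largest real Potts zero $Q_{max}$ of the critical model. We prove both statements for large $L$ and find the growth law
$$\sqrt{\tilde Q_c(L)}=0.69166\ldots L^2-1.5123\ldots L+O(1).$$
The leading constant is $4/j_1^2$, where $j_k$ is the $k$th zero of the Bessel function $J_0$. The $k$th largest Potts zero is asymptotic to $(2L/j_k)^4$. We also obtain the asymptotic threshold as $N\to\infty$ uniformly in $M\ge3$, and show that $\tilde Q_c=Q_{max}$ fails on very long cylinders.

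PACS numbers: 05.50.+q, 64.60.Cn, 75.10.Hk

## I. INTRODUCTION

The $Q$-state Potts model [1] on the square lattice is a standard setting for the study of phase transitions. Duality fixes its ferromagnetic critical point, and the transition is of first order for $Q>4$ [2]. In the Fortuin–Kasteleyn representation [3] the partition function $Z(a,Q)$, with $a=e^{\beta J}$, is a polynomial in both variables, so $Q$ may vary continuously.

Since the work of Yang and Lee [4] and of Fisher [5], transitions have been studied through the zeros of $Z$. In the variable $p=(a-1)/\sqrt Q$ duality is the inversion $p\to1/p$, which singles out the unit circle. Chen, Hu, and Wu [6] conjectured that on a finite self-dual lattice all Fisher zeros lie on this circle when $Q$ is large enough. Wu *et al.* [7] solved the limit $Q=\infty$ in terms of restricted partitions.

Kim and Creswick [8] studied the lattice with $N$ periodic rows of $M$ sites and one extra site joined to the whole top row. For this lattice let $\tilde Q_c(M,N)$ be the supremum of those $Q>0$ for which some Fisher zero has $|p|\ne1$. Let $Q_{max}(M,N)$ be the largest value of $w^2$ at a real zero of the critical partition function $Z_{CP}(w)=Z(1+w,w^2)$. For $M=N=L\le8$ they found numerically that $\tilde Q_c=Q_{max}$, and they extrapolated $1/\tilde Q_c$ to zero.

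Chang and Shrock later solved strips with $N\le3$ and showed that for $M=\infty$ the zeros depart from the circle at every finite $Q$ [9]. They also studied $Z_{CP}$ for $N\le4$ [10]. Biskup *et al.* [11] proved local circle theorems at first-order transitions, but for periodic boundary conditions, which force no interface. To our knowledge the growth rate of $\tilde Q_c$ has not been determined, and its equality with $Q_{max}$ has not been proved.

In this paper we prove three statements. Here $j_1=2.404826\ldots<j_2<\cdots$ are the positive zeros of $J_0$.

**(A)** *As $N\to\infty$, uniformly in $M\ge3$,*
$$\sqrt{\tilde Q_c}=[1+o(1)]\max(w_1,w_2),\qquad w_1=\frac{4M^2}{j_1^2},\quad w_2=\Big(\frac N\pi\Big)^{2/(M-2)}.\tag{1}$$

**(B)** *Let $M,N\to\infty$ with $N\le M^{M/2}$. For fixed $k$, the zero of $Z_{CP}$ with the $k$th largest modulus is eventually simple and negative, and it satisfies $w^2\sim(2M/j_k)^4$. Moreover,*
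$$\sqrt{Q_{max}}=\frac{4M^2}{j_1^2}\Big[1-\frac1M-\frac\kappa N+O(M^{-2}+N^{-2})\Big],\qquad\kappa=-\frac{2\cos j_1}{j_1J_1(j_1)}\simeq1.1865.\tag{2}$$

**(C)** *If $M$ and $N$ are large and $N\le M^{M/2}$, then $\tilde Q_c=Q_{max}$. Just below this value exactly two Fisher zeros are off the circle, and both are real. For fixed even $M\ge4$ and large $N$ the equality is false.*

In Sec. II we derive an exact generating function, using the loop representation [12] and a decomposition of the usual renewal type. In Sec. III we reduce it to a fluctuating order-disorder interface. In Sec. IV we map the interface to a hard-core gas and apply the sign property of the Mayer series [13]. Section V extracts the dominant poles. We prove (B) in Sec. VI, and (A) and (C) in Sec. VII.

## II. LOOP REPRESENTATION

Let $\Phi(b,c)$ count spanning subgraphs with $b$ bonds and $c$ clusters. With $\epsilon=1/\sqrt Q$ we write
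$$P(p)=\epsilon^{2MN+2}Z=\sum_{b,c}\Phi(b,c)\,p^b\epsilon^d,\qquad d=2MN+2-b-2c,\tag{3}$$
and $T_N=p^{-MN}P$. The polynomial $P$ is monic of degree $2MN$, with $P(0)=1$. Also $P(-1)=\epsilon^{2MN+2}Z_{CP}(-1/\epsilon)$.

Place a *node* on each bond. The nodes have coordinates $(s,r)$ with $s\in\mathbb Z_{2M}$, $1\le r\le2N$, and $s+r$ even. Odd rows carry the horizontal bonds and even rows the vertical ones. Add rows $0$ and $2N+1$, and join $(s,r)$ to $(s\pm1,r+1)$ by *links*. The $2M$ links between rows $r$ and $r+1$ form *layer* $r$.

A node in state H connects its two upper links to each other, and likewise its two lower links. A node in state V connects its two left links and its two right links. An occupied bond is H in an odd row and V in an even row, and an empty bond has the other state. The two added rows are all H.

The links then form the loops that bound the clusters. By Euler's formula there are $2c+b-MN-1$ loops. Directing even layers to the right and odd layers to the left orients every loop consistently.

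Each loop alternates between the two diagonal directions. A contractible loop therefore has length $4+4n$. A loop that winds around the cylinder has $M+n$ forward links and $n$ backward links on each diagonal, so its length is $2M+4n$. In both cases we call $n$ the *excess*.

Loops of length 4 are *elementary*, and all others are *long*. A contractible long loop is a *defect*. The total length of the loops is $2M(2N+1)$. Hence a configuration with total excess $n$ and $\nu$ winding loops has
$$\epsilon^d=\epsilon^n\mu^{(\nu-1)/2},\qquad\mu=\epsilon^{M-2}.\tag{4}$$
If row $r$ has $V_r$ nodes in state V, then $b-MN=\sum_r(-1)^rV_r$.

Call a row a *cut* if it is all H. No loop crosses a cut. A *block* of height $m$ is a configuration on rows $0,\dots,m$ whose only cuts are rows $0$ and $m$. Its number of winding loops has the parity of $m$. With $\sigma=\sum_r(-1)^rV_r$, define the sums over blocks
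$$E(z,p)=\sum_{m\ \rm even}z^{m/2}p^\sigma\epsilon^n\mu^{\nu/2},\qquad\Omega(z,p)=\sum_{m\ \rm odd}z^{(m-1)/2}p^\sigma\epsilon^n\mu^{(\nu-1)/2}.\tag{5}$$
Reflecting an odd block reverses $\sigma$, so $\Omega(z,p)=\Omega(z,1/p)$.

Every configuration is a unique stack of blocks containing an odd number of odd blocks. A block that starts on an odd row contributes $p^{-\sigma}$ instead of $p^\sigma$. Summing the geometric series, with $E_\pm=E(z,p^{\pm1})$ and $T_0=1$, gives the exact formula
$$\sum_{N\ge0}T_Nz^N=\frac\Omega D,\qquad D=(1-E_+)(1-E_-)-\mu z\Omega^2.\tag{6}$$
In particular $T_N(p)=T_N(1/p)$.

We need two facts about blocks. First, *a block of given height is determined by its long loops.* These fix the states of the nodes they visit. Any other link lies on an elementary loop, so it has one H end and one V end. The states therefore propagate from row to row.

Second,
$$m\le4n+\nu+2.\tag{7}$$
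Indeed, if no long loop meets a layer, one of its two rows is a cut. Thus long loops meet each of the layers $1,\dots,m-2$. A defect of excess $n$ meets at most $2n+2\le4n$ layers. A winding loop meets at most $2n$ backward layers, and hence at most $4n+1$ layers.

The only block without long loops is the *pure* block of height 2, whose middle row is all V. Its weight is $zp^{-M}$.

## III. THE INTERFACE

Put $x=M^2\epsilon$ and $\eta=M|\epsilon|$. From now on $|x|$ is bounded by an arbitrary fixed constant, and $\epsilon$, which may be complex, is sufficiently small. Then $\eta=\sqrt{|x\epsilon|}$ is small and $|\mu|\le|\epsilon|$. We take $|z|\le5$ and $|\ln|p||\le1/(2M)$. All estimates are uniform in $M\ge3$, $N$, $z$, and $p$.

Let $A_n=\binom{M+2n}n^2$. Since $A_n\le(2M)^{2n}/(n!)^2+(4e)^{2n}$, for every fixed $K$ we have
$$\sum_{n\ge1}A_n|K\epsilon|^n=O(x).\tag{8}$$
This bound controls all the sums over $n$ below.

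**Winding loops.** Let $W_n$ count right-winding loops of excess $n$, up to vertical translation. Mark one of the $M+2n$ links on the first diagonal. Starting there, record $+$ for each forward link and $-$ for each backward link. There are $A_n$ possible words, and each comes from at most $M$ marked loops. Hence $W_n\le A_nM/(M+2n)$.

A word that contains the pattern $(+,+,-,-,+)$ cyclically would repeat a link, so it cannot occur. Suppose $n^2\le M$. In a uniformly random word the mean number of occurrences of this pattern is $2n^2/M+O(n^3/M^2)$. Two occurrences use four distinct minus signs, so the mean number of pairs is $O(n^4/M^2)$. Inclusion-exclusion gives
$$W_n\le A_n\Big[1-\frac{2n(n+1)}M+O\Big(\frac{n^4}{M^2}\Big)\Big].\tag{9}$$

The number of defect-free blocks with one winding loop of excess $n$ is at most $W_n$. To see this, continue such a block by pure blocks in both directions. The loop then determines the whole configuration.

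**Profiles.** Most of these blocks have a simple form. A *profile* is an integer function $h$ on $\mathbb Z_{2M}$ with $\min h=0$ and $h_s\ge h_{s\pm1}$ for even $s$. Put
$$R=\max h,\qquad|h|=\sum_sh_s,\qquad n(h)=\sum_s(-1)^sh_s=\tfrac12\sum_s|h_{s+1}-h_s|.$$

On the $M\times R$ lattice, occupy the top $h_s$ bonds in each column $s$ of nodes. None of the rows $1,\dots,2R$ is a cut. All clusters but one are isolated sites, and all faces of the large cluster but the bottom one are single plaquettes. We thus obtain a defect-free block with one winding loop, of height $2R+1$, with excess $d=n(h)$ and $\sigma=|h|-MR$.

A profile with $n(h)=n$ is specified by distributing $n$ up-steps over $M$ positions and $n$ down-steps over the other $M$ positions. The number of such profiles is
$$S_n=\binom{M+n-1}n^2=A_n\prod_{l=1}^n\Big(1-\frac{n+1}{M+n+l}\Big)^2\ge A_n\Big[1-\frac{2n(n+1)}M\Big].\tag{10}$$
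Together with Eq. (9) this gives $W_n-S_n=O(n^4A_n/M^2)$, a bound that is trivial for $n^2>M$. So the defect-free blocks with one winding loop that are not profiles have total weight $O(\epsilon)$.

**Other blocks.** The weight of any block has modulus at most $K^m|\epsilon|^n|\mu|^{\lfloor\nu/2\rfloor}$, with $K$ fixed. By Eq. (7) we may replace $K^m$ by $2^{-m}(2K)^{4n+\nu+2}$.

In height $m$ there are at most $2Mm\,16^{n+1}$ possible defects of excess $n$, and at most $2mA_n$ winding loops of excess $n$. Summing freely over sets of long loops bounds the contribution of height $m$ by
$$C\,2^{-m}e^{Cm\eta}\sum_\nu\frac{(Cm)^\nu}{\nu!}|\mu|^{\lfloor\nu/2\rfloor},\tag{11}$$
where the exponential comes from the defects.

Terms with a defect or with $\nu\ge2$ contribute $O(\eta\,m^32^{-m}e^{Cm\sqrt\eta})$, which sums over $m$ to $O(\eta)$. In the same way, for $M\ge4$, blocks with $\nu\ge2$ or with total defect excess at least 2 contribute $O(\eta^2)$. We conclude that
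$$E=zp^{-M}+O(\eta),\qquad\Omega=\Omega_0+O(\eta),\qquad\Omega_0(z,p)=\sum_h\epsilon^{n(h)}p^{|h|}(zp^{-M})^R.\tag{12}$$

Since $R\le n$ and $|h|\le2Mn$, we have $\Omega_0=1+O(x)$. The derivatives of $\Omega_0$ with respect to $z$, $x$, and $M\ln p$ are bounded. The map $h_s\to R-h_{s+1}$ shows that $\Omega_0(z,p)=\Omega_0(z,1/p)$. Hence, for real $\epsilon$ and $|p|=1$, both $\Omega_0$ and $\Omega$ have real Taylor coefficients in $z$.

## IV. ZEROS OF THE INTERFACE PARTITION FUNCTION

The partition function of the interface is
$$B(p)=\Omega_0(p^M,p)=\sum_h\epsilon^{n(h)}p^{|h|}.$$
Let $f(x)=J_0(2\sqrt x)=\sum_n(-x)^n/(n!)^2$. Its zeros $x_k=j_k^2/4$ are all positive and simple.

At $p=-1$ put $u=(-1)^Mz$. Since $|h|\equiv n(h)$ modulo 2, we have $\Omega_0=\sum_h(-\epsilon)^{n(h)}u^R$. Expanding the product formula for $S_n$ gives
$$S_n=\frac{M^{2n}}{(n!)^2}\Big[1+\frac{n(n-1)}M\Big]+O\Big(\frac{n^4A_n}{M^2}\Big),$$
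and therefore
$$B(-1)=f(x)+\frac{x^2f''(x)}M+O(M^{-2}).\tag{13}$$

Next group the increments of $h$ into $M$ consecutive pairs. In all but $O(n^2A_n/M)$ profiles, no pair carries more than one unit step. Such a profile is one of $\binom M{2n}$ placements of a closed $\pm1$ walk of length $2n$. By the reflection principle, the ranges of these walks add up to $2\sum_{k\ge1}\binom{2n}{n+k}=4^n-\binom{2n}n$. Hence, at $p=-1$,
$$\partial_u\Omega_0\big|_{u=1}=\cos(2\sqrt x)-f(x)+O(1/M).\tag{14}$$

For general $p$ we regard the interface as a gas. An *arc* is an interval of $\mathbb Z_{2M}$ with even endpoints. There are $M^2$ arcs, all of odd length. Two arcs are *compatible* if they are nested or disjoint.

The components of the sets $\{h\ge k\}$, $k\ge1$, form a multiset of $n(h)$ pairwise compatible arcs. Summing their indicator functions recovers $h$, and every compatible multiset arises in this way. At most $M^2S_{n-2}$ multisets of size $n$ repeat an arc. Thus, for $|p|=1$,
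$$B(p)=\Xi(p)+O(\eta^2),\qquad\Xi(p)=\sum_{\text{compatible sets}}\ \prod_I\epsilon p^{|I|}.\tag{15}$$

Fix $n-1$ compatible arcs and the left end of one more. The admissible lengths of the new arc form $O(n)$ runs of consecutive odd integers. On each run the geometric sum of $p^{|I|}$ has modulus at most $2/|1-p^2|$. Each set of $n$ arcs is obtained $n$ times, so the coefficient of $\epsilon^n$ in $\Xi$ is $O(MS_{n-1}/|1-p^2|)$. Hence
$$\Xi(p),\ B(p)=1+O\big(\eta/|1-p^2|\big)\qquad(|p|=1).\tag{16}$$

We now use the alternating-sign property [13]. *For a finite hard-core gas with fugacities $\lambda_I$, the Taylor coefficients of minus the logarithm of the partition function, in the variables $-\lambda_I$, are nonnegative.*

**Lemma.** *For each $\delta>0$ there is $c_0>0$ such that, for large $M$, $|B(e^{i\phi})|\ge c_0$ on the rectangle $0\le x\le x_1+c_0$, $0\le\phi\le\pi$, outside the corner $x>x_1-\delta$, $M(\pi-\phi)<\delta$.*

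*Proof.* Suppose not. Then $B\to0$ along a sequence of points outside the corner, with $M\to\infty$ and $x\to x_*\le x_1$. Write $p=-q$. By Montel's theorem we may assume that, for every $k\ge1$, the polynomial $x\mapsto\Xi(-q^k)$ converges locally uniformly to an entire function $f_k$. Then $f_1(x_*)=0$.

The fugacities in $\Xi(-q)$ are $-\epsilon q^{|I|}$. So each coefficient of $x^n$ in $-\ln\Xi(-q)$ is a polynomial in $q$ with nonnegative coefficients. Also $\Xi(-1)\to f$. Write $-\ln f=\sum g_nx^n$ and $-\ln f_k=\sum g_{nk}x^n$. The classical inequality $1-\cos kt\le k^2(1-\cos t)$ gives
$$|g_{nk}|\le g_n,\qquad g_n-{\rm Re}\,g_{nk}\le k^2(g_n-{\rm Re}\,g_{n1}).$$

The series for $\ln f$ converges for $|x|<x_1$. By the first inequality $f_1$ has no zero there, so $x_*=x_1$. By the second, $|f_k/f|\le|f_1/f|^{k^2}$ on $[0,x_1)$. The right side is bounded, because $x_1$ is a simple zero of $f$. Therefore $f_k(x_1)=0$ for every $k$.

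Equation (16) now gives $\limsup M|1-q^{2k}|\le C$, with $C$ independent of $k$. The case $k=1$ shows that $q^2=1+O(1/M)$, so $|1-q^{2k}|\sim k|1-q^2|$. Letting $k$ grow, we obtain $M|1-p^2|\to0$. The corner is excluded, so $M|1-p|\to0$. Then $B(p)=B(1)+o(1)\ge1+o(1)$, a contradiction. ∎

## V. THE DOMINANT POLES

Apply Rouché's theorem and the argument principle to Eq. (12). In $|z|\le4$ we obtain
$$1-E_\pm=(1-z/z_\pm)U_\pm,\qquad D=(1-z/z_1)(1-z/z_2)U,$$
where $U_\pm$ and $U$ are analytic and equal to $1+O(\eta)$. The quantities
$$z_\pm=p^{\pm M}+O(\eta),\qquad z_1+z_2=p^M+p^{-M}+O(\eta),\qquad z_1z_2=1+O(\eta)\tag{17}$$
are analytic in $p$ and $\epsilon$.

Put $F=\Omega/U=\Omega_0+O(\eta)$ and $\Lambda_i=1/z_i$. Moving the Cauchy contour in Eq. (6) out to $|z|=4$ gives
$$T_N=\frac{\Lambda_1^{N+1}F(z_1)-\Lambda_2^{N+1}F(z_2)}{\Lambda_1-\Lambda_2}+O(4^{-N}),\tag{18}$$
where the quotient is a derivative if $z_1=z_2$.

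The roots $z_1$ and $z_2$ solve $(z-z_+)(z-z_-)=\mu G(z)$, where
$$G=\frac{z_+z_-z\Omega^2}{U_+U_-}=z\Omega_0^2+O(\eta).$$
The divided difference of this equation gives $z_1+z_2-z_+-z_-=O(\mu)$. Adding the equations for the two roots then gives
$$(z_1-z_2)^2=(z_+-z_-)^2+2\mu[G(z_1)+G(z_2)]+O(\mu^2).\tag{19}$$

## VI. THE CRITICAL POTTS MODEL

At $p=-1$ we have $z_+=z_-=z_0$ and $z_{1,2}=z_0+O(|\mu|^{1/2})$. Put $u_0=(-1)^Mz_0=1+O(\eta)$. For $N^2|\mu|\le1$, Eq. (18) becomes
$$u_0^NP(-1)=(N+1)F(z_0)-z_0F'(z_0)+O(N^2|\mu|^{1/2}+2^{-N}).\tag{20}$$
By Eq. (13), it follows that
$$u_0^NP(-1)/N\to f(x)\qquad\text{if } M,N\to\infty\text{ and }N^2\mu\to0.\tag{21}$$

When $N\le M^{M/2}$, we have $N|\mu|^{1/2}=O(M^{-2})$ uniformly for bounded complex $x$. By Hurwitz's theorem, $P(-1)$ then has one simple zero near each $x_k$ and no others in a given bounded region. These zeros are real because the polynomial is real. Since $w=-M^2/x$, this proves the first part of (B).

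For Eq. (2) we need the blocks with a single defect of excess one. Inspection of the closed words of length 8 shows that such a defect consists of two elementary loops joined at a node. Switching the state of that node removes the defect.

Conversely, switching any node that is not on a long loop creates such a defect. At $p=-1$ this multiplies the weight by $-\epsilon$. It creates no cut, because a V node off the long loops has V neighbors in its row. If the node lies on a cut, two blocks merge.

For $E$, we may switch a node inside a pure block or on the cut between two pure blocks. Thus
$$E=u-M\epsilon(u+u^2)+O(\eta^2),\qquad u_0=1+2M\epsilon+O(\eta^2).$$

For $\Omega$, a profile block has $(2R+2)M$ nodes, and its loop visits between $2M$ and $2M+4n$ of them. So $2RM+O(n)$ nodes can be switched. At most $2M$ of these lie on the bounding cuts, where switching attaches a pure block and adds a factor $u$. By Sec. III all other blocks contribute $O(M^{-2})$. Therefore
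$$\Omega(z_0)=\sum_h(-\epsilon)^nu_0^R\,[1-2RM\epsilon+O(n\epsilon+\eta^2)]+O(M^{-2})=B(-1)+O(M^{-2}),\tag{22}$$
because the shift of $u_0$ cancels the defect correction.

Now $F(z_0)=[1+O(1/M)]\,\Omega(z_0)$, and $z_0F'(z_0)$ is given by Eq. (14) up to $O(1/M)$. At the zero near $x_1$, Eq. (20) first shows that $x-x_1=O(1/M+1/N)$. Using Eq. (13) and $xf''+f'+f=0$, it then gives
$$f'(x_1)\Big(x-x_1-\frac{x_1}M\Big)=\frac{\cos j_1}N+O(M^{-2}+N^{-2}).$$
Since $x_1f'(x_1)=-j_1J_1(j_1)/2$ and $\sqrt{Q_{max}}=M^2/x$, Eq. (2) follows. This completes the proof of (B).

Table I compares Eq. (2) with the zeros published in Ref. [8]. The last row is the $O(1)$ remainder.

**TABLE I.** The largest Potts zero on the $L\times L$ self-dual lattice.

| $L$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $\sqrt{Q_{max}}$ from Ref. [8] | 8.682 | 13.634 | 19.878 | 27.460 | 36.396 |
| $0.69166L^2-1.51231L$ | 5.017 | 9.730 | 15.826 | 23.305 | 32.168 |
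| difference | 3.66 | 3.90 | 4.05 | 4.15 | 4.23 |

## VII. FISHER ZEROS

Let $\epsilon>0$ and $p=e^{i\phi}$. Then $T_N$ is real, and $D$ and $F$ have real coefficients in $z$. Consider sequences with $N\to\infty$ of one of three types:

(a) $M$ is fixed and $\limsup N^2\mu<\pi^2$;

(b) $M\to\infty$, $N^2\mu\to0$, and $\limsup x<x_1$;

(c) $M\to\infty$, $N^2\mu\to0$, and $x\to x_1$.

We claim that *eventually all Fisher zeros lie on the circle in cases (a) and (b), and all but at most two do so in case (c).* In each case $\eta\to0$. In case (a) also $x\to0$, so $B\to1$ uniformly.

In case (a) choose $y\in(0,\pi)$ with $y^2>\limsup N^2\mu$. Otherwise take $y=\pi/4$. Put $\alpha=y/(N+1)$.

Since $z_-=\overline{z_+}$, Eq. (17) gives angles $0=\phi_0<\dots<\phi_M=\pi$, with $M\phi_k=k\pi+O(\eta)$, at which $z_+=z_-$. The function
$$\xi=\frac{z_1+z_2}{2\sqrt{z_1z_2}}=\cos M\phi+O(\eta)$$
is real and continuous. At $\phi_k$, Eq. (19) gives
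$$\xi^2-1=\mu\big[(-1)^kB(e^{ik\pi/M})^2+o(1)\big],$$
so that $(-1)^k\xi>\cos\alpha$.

Hence $(\phi_k,\phi_{k+1})$ contains an interval $\Gamma_k$ on which $z_{1,2}=\rho e^{\pm i\theta}$, where $\theta$ runs continuously from $k\pi+\alpha$ to $(k+1)\pi-\alpha$ without leaving this range. On $\Gamma_k$ we have $\rho=1+o(1)$, $\theta=M\phi+o(1)$, and $F(z_1)=B(p)+o(1)$. Equation (18) reads
$$\rho^NT_N=\frac{|F(z_1)|}{\sin\theta}\sin\Psi+O(2^{-N}),\qquad\Psi=(N+1)\theta-\arg F(z_1).\tag{23}$$

In cases (a) and (b), $|B|$ is bounded below for all $\phi$ and all couplings $x'\in[0,x]$. In case (b) this is the Lemma. So $\arg B$ has a continuous branch that vanishes at $x'=0$. This branch also vanishes at $\phi=k\pi/M$, where $B$ is real. We choose $\arg F(z_1)=\arg B+o(1)$.

Then $\Psi-k(N+1)\pi$ runs from $y+o(1)$ to $(N+1)\pi-y+o(1)$. Evaluate $T_N$ at the two ends of $\Gamma_k$ and at the first passages of this quantity through $3\pi/2,\dots,(N-\frac12)\pi$. The signs at these $N+1$ points alternate, so $\Gamma_k$ contains $N$ zeros. With their conjugates, this accounts for all $2MN$ zeros. It also explains the $2M$ groups of $N$ zeros observed in Ref. [8].

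In case (c) fix a small $\delta$. The rectangle minus the corner of the Lemma is simply connected, so the same argument covers every $\Gamma_k$ except the last. In the corner, near $z=(-1)^M$, Eq. (14) shows that the $z$ derivatives of $\Omega_0$ and $F$ equal $(-1)^M\cos j_1+O(\delta)+o(1)$. This is nonzero because $\pi/2<j_1<\pi$. Both functions have real coefficients, so in the closed corner
$$|{\rm Im}\,B|\ge c_1|\sin M\phi|,\qquad|{\rm Im}\,F(z_1)|\ge c_1|\sin\theta|\tag{24}$$
for some $c_1>0$.

Follow the boundary of the corner from $(x_1-\delta,\pi)$, where $\arg B=0$, to $(x,\pi-\delta/M)$. By the first inequality $|\arg B|$ stays below $\pi$, and it ends at a fixed distance from $\pi$. By the second, $|\arg F(z_1)|<\pi$ on the rest of $\Gamma_{M-1}$, and the modulus of the prefactor in Eq. (23) stays bounded below.

Thus $\Psi-(M-1)(N+1)\pi$ ends above $(N-\frac14)\pi$. So $\Gamma_{M-1}$ contains at least $N-1$ zeros, and the claim is proved.

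**Proof of (C).** Let $N\le M^{M/2}$. Applying the claim to subsequences, we find $\delta_0>0$ such that, for large $M$ and $N$, at most two zeros are off the circle whenever $x\le x_1+\delta_0$.

The zeros are symmetric under conjugation and inversion, and none is positive. Two zeros off the circle must therefore be a negative pair $p_1,1/p_1$. Their factor in $P(-1)$ is $2+p_1+1/p_1<0$, whereas each conjugate pair on the circle gives a nonnegative factor. So all zeros are on the circle if $P(-1)>0$, and exactly two are off it if $P(-1)<0$.

By Sec. VI, $P(-1)$ is positive for $Q>Q_{max}$ and changes sign at $Q_{max}$. Hence $\tilde Q_c=Q_{max}$.

Now fix an even $M$ and take $p=-1$. For all sufficiently small $\epsilon$, Eq. (19) shows that $z_1$ and $z_2$ are real and close to 1. Also $F=1+O(x)$ and $F'=O(x)$. The mean value theorem in Eq. (18) gives $P(-1)>0$ for all large $N$, uniformly in such $\epsilon$. So $Q_{max}$ stays bounded as $N\to\infty$, while $\tilde Q_c\to\infty$ by (A), which we prove next.

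**Proof of (A).** Suppose $\sqrt Q\ge(1+\delta)\max(w_1,w_2)$. Then $x\le x_1/(1+\delta)$ and $N^2\mu\le\pi^2(1+\delta)^{2-M}$. Every such sequence has a subsequence of type (a) or (b). This proves the upper bound.

For the lower bound we may assume that $w_2/w_1\to\lambda\in[0,\infty]$. If $\lambda<1$, then $M\to\infty$. Fix $x\in(x_1,x_2)$ with $\lambda x<x_1$, so that $N^2\mu\to0$. By Eq. (21), $P(-1)<0<P(0)$, and there is a zero in $(-1,0)$. Letting $x\downarrow x_1$ gives $\liminf\sqrt{\tilde Q_c}/w_1\ge1$.

If $\lambda\ge1$, fix $y>\pi$ and choose $\epsilon$ so that $N^2\mu=y^2$. Then $\sqrt Q\ge(\pi/y)^2w_2$, $x$ is bounded, and $\epsilon\to0$. Take an odd $k$ with $|k-M/2|\le1$. By Eq. (16), $B(e^{ik\pi/M})\to1$.

Put $p=\exp[i\phi_k+it/(MN)]$, with $t$ complex and bounded. Cauchy's estimate applied to Eq. (17) gives $z_+-z_-=-[2it+o(1)]/N$. Also $G(z_{1,2})\to-1$. Equation (19) then gives
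$$N^2(z_1-z_2)^2\to-4(t^2+y^2).$$
With $\rho=-\sqrt{z_1z_2}$, Eq. (18) yields
$$\frac{\rho^NT_N}N\to\frac{\sin\sqrt{t^2+y^2}}{\sqrt{t^2+y^2}}\tag{25}$$
locally uniformly in $t$. The limit vanishes at the nonreal points $t=\pm i\sqrt{y^2-\pi^2}$. By Hurwitz's theorem there are Fisher zeros with $|p|\ne1$. Letting $y\downarrow\pi$ gives $\liminf\sqrt{\tilde Q_c}/w_2\ge1$, which completes the proof.

## VIII. CONCLUSION

We have shown that the threshold on the $L\times L$ self-dual lattice grows as $\tilde Q_c(L)\sim16L^4/j_1^4\simeq0.478L^4$, and we have found the first correction. For large $L$ the threshold equals the largest Potts zero, as Kim and Creswick observed on small lattices.

The Bessel function comes from the interface that the boundary conditions force into the system. At $p=-1$ its kinks have negative fugacity, and their partition function tends to $J_0(2L/Q^{1/4})$. The sign property of the Mayer series shows that this is the first point of the circle at which it can vanish. On very long cylinders, pairs of extra interfaces drive zeros off the circle sooner, which gives the second term in Eq. (1).

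Our proofs do not give an explicit size beyond which $\tilde Q_c=Q_{max}$. They also do not determine the sharp constant for fixed $N$ as $M\to\infty$, and they do not cover the self-dual lattice with open boundaries of Ref. [6].

## REFERENCES

[1] F. Y. Wu, Rev. Mod. Phys. **54**, 235 (1982).

[2] R. J. Baxter, J. Phys. C **6**, L445 (1973).

[3] C. M. Fortuin and P. W. Kasteleyn, Physica **57**, 536 (1972).

[4] C. N. Yang and T. D. Lee, Phys. Rev. **87**, 404 (1952); T. D. Lee and C. N. Yang, *ibid.* **87**, 410 (1952).

[5] M. E. Fisher, in *Lectures in Theoretical Physics*, Vol. VII C (University of Colorado Press, Boulder, 1965).

[6] C.-N. Chen, C.-K. Hu, and F. Y. Wu, Phys. Rev. Lett. **76**, 169 (1996).

[7] F. Y. Wu, G. Rollet, H. Y. Huang, J. M. Maillard, C.-K. Hu, and C.-N. Chen, Phys. Rev. Lett. **76**, 173 (1996).

[8] S.-Y. Kim and R. J. Creswick, arXiv:cond-mat/0102090 (2001).

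[9] S.-C. Chang and R. Shrock, Phys. Rev. E **64**, 066116 (2001).

[10] S.-C. Chang and R. Shrock, Int. J. Mod. Phys. B **21**, 1755 (2007).

[11] M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks, and R. Kotecký, arXiv:math-ph/0304007 (2003).

[12] R. J. Baxter, S. B. Kelland, and F. Y. Wu, J. Phys. A **9**, 397 (1976).

[13] A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005), Sec. 2.2.
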